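\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Axisymmetric flows of infinite energy in the exterior of a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional Navier-Stokes equations in the exterior of a cylinder have a unique global solution for every axisymmetric initial velocity of uniformly locally finite energy. Swirl is allowed and no decay is assumed, so that all data in $L^{p}$, $2\leq p\leq\infty$, are covered. The boundary condition is either the no-slip condition or the Navier condition with any friction coefficient. We also show that the solution need not be bounded uniformly in time, even if the initial velocity is smooth, small in $L^\infty$ and vanishes at infinity.
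\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \D u=0\qquad\text{in }\Pi\times(0,\infty),
\end{equation}
in the domain $\Pi=\{x\in\R^3\mid r>1\}$, where $(r,\theta,z)$ are cylindrical coordinates. A field $u=u^re_r+u^\theta e_\theta+u^ze_z$ is \emph{axisymmetric} if its three components do not depend on $\theta$. It is \emph{meridional} if, in addition, the swirl $u^\theta$ vanishes. In $\R^3$, meridional flows are globally regular \cite{La68}, \cite{UI}, while the problem with swirl is open. On $\partial\Pi$ we impose
\begin{equation}\label{BC}
u\cdot n=0,\qquad (2D(u)n+\alpha u)_{\mathrm{tan}}=0,
\end{equation}
where $n=-e_r$, $D(u)$ is the symmetric part of $\nabla u$, and $0\leq\alpha\leq\infty$. The value $\alpha=\infty$ stands for the no-slip condition $u=0$.

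For $\alpha=0$, Abe and Seregin \cite{AS} constructed unique global solutions for axisymmetric $u_0\in L^3\cap L^2$ with $ru_0^\theta\in L^\infty$. Liu extended global well-posedness to $u_0\in L^2$ and $0\leq\alpha<\infty$; we quote this result from Liu and Zhao \cite[Section 1]{LZ}, who construct global $H^2$-solutions. For $\alpha=\infty$, the finite energy theory goes back to Ladyzhenskaya \cite{La69}, whose two-dimensional $L^4$-inequality holds for axisymmetric functions away from the axis. See \cite{GWX} for variable density. All these results rest on the finiteness of the total energy.

Large flows without decay are better understood in two dimensions. In $\R^2$, bounded data give global solutions by the maximum principle for the vorticity \cite{GMS}, \cite{ST}, \cite{Ze}, \cite{Ga}. In a strip, weighted energy estimates suffice, because a ball of radius $R$ contains energy of order $R$ \cite{AZ}. In planar exterior domains, the effect of the compact boundary is a correction of finite energy \cite{Abe}, \cite{MS1}. For the half-plane, the result of \cite{MS2} needs an integrability condition besides boundedness. In $\Pi$, vorticity is produced by the swirl and at the wall, a ball of radius $R$ contains energy of order $R^3$, and the boundary is not compact.

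Our aim is to remove every decay assumption. We set
\[
\|f\|_{L^p_{\ul}}=\sup_{x\in\overline\Pi}\|f\|_{L^p(\Pi\cap B_1(x))}.
\]
A field in $L^2_{\loc}(\overline\Pi)$ is \emph{solenoidal} if its extension by zero is divergence free in $\R^3$. The solenoidal fields in $L^2_\ul$ and in $L^2$ form the spaces $L^2_{\ul,\sigma}$ and $L^2_\sigma$. We write $(f,g)=\int_\Pi f\cdot g\dd x$ and $(\nabla\varphi)_{ij}=\partial_i\varphi_j$. The form associated with \eqref{BC} on axisymmetric fields is
\[
\A(u,\varphi)=(\nabla u,\nabla\varphi)+\int_{\partial\Pi}(\alpha u\cdot\varphi+u^\theta\varphi^\theta)\dd\mathcal H,
\]
where the boundary integral is omitted if $\alpha=\infty$. A \emph{test field} is an axisymmetric solenoidal $\varphi\in H^1(\Pi)$ of bounded support, which vanishes on $\partial\Pi$ if $\alpha=\infty$. We say that $f\in L^2_\ul$ has \emph{zero mean} if $k^{-3}\int_{\Pi\cap B_k(0)}f^z\dd x\to0$ as $k\to\infty$.

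By a \emph{solution} on $[0,T]$ we mean an axisymmetric solenoidal $u\in C([0,T];L^2_\loc(\overline\Pi))$, vanishing on $\partial\Pi$ for a.e.\ $t$ if $\alpha=\infty$, such that
\begin{gather}
\sup_{0\leq t\leq T}\|u(t)\|_{L^2_\ul}+\sup_{x\in\overline\Pi}\|\nabla u\|_{L^2((\Pi\cap B_1(x))\times(0,T))}<\infty,\label{class}\\
(u(t)-u(s),\varphi)+\int_s^t\big\{\A(u,\varphi)-(u\otimes u,\nabla\varphi)\big\}\dd t'=0,\label{weak}\\
u(t)-u(s)\ \text{has zero mean},\label{mean}
\end{gather}
for all $s,t\in[0,T]$ and all test fields $\varphi$. Our main result is as follows.

\begin{thm}\label{main}
Let $0\leq\alpha\leq\infty$, and let $u_0\in L^2_{\ul,\sigma}$ be axisymmetric. There exists a unique solution $u$ on $[0,\infty)$ with $u(0)=u_0$. All derivatives of $u$ are bounded in $\overline\Pi\times[\delta,T]$ for $0<\delta<T<\infty$, and \eqref{NS}--\eqref{BC} hold classically for $t>0$ with a suitable pressure. Moreover,
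\begin{equation}\label{growth}
\|u(t)\|_{L^2_\ul}\leq\exp\big(e^{C(1+t)}\big),\qquad t\geq0,
\end{equation}
where $C$ depends only on $\alpha$ and on a bound for $\|u_0\|_{L^2_\ul}$. For each $T$, the map $u_0\mapsto u$ is Lipschitz continuous from bounded sets of $L^2_\ul$ to the norm \eqref{class}. If $u_0\in L^p_\ul$ with $2\leq p\leq\infty$, then $t^{1/p}u\in L^\infty(\Pi\times(0,T))$ for all $T<\infty$.
\end{thm}

In particular, bounded data give bounded solutions on every finite time interval. Solutions of finite energy stay bounded as $t\to\infty$, and one might expect the same in Theorem \ref{main}. This is false.

\begin{thm}\label{unbdd}
Let $0\leq\alpha\leq\infty$ and $\varepsilon>0$. There exists a smooth meridional solenoidal field $u_0$, vanishing near $\partial\Pi$, with $\|u_0\|_{L^\infty}\leq\varepsilon$ and $u_0(x)\to0$ as $|x|\to\infty$, whose solution satisfies $\limsup_{t\to\infty}\|u(t)\|_{L^2_\ul}=\infty$.
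\end{thm}

\begin{rems}
(i) Theorem \ref{main} covers all axisymmetric solenoidal data in $L^p$, $2\leq p\leq\infty$, as well as locally square integrable data which are periodic in $z$ and bounded for large $r$. No separate condition is placed on the swirl. The theorem of \cite{AS} is recovered in Remarks \ref{final}.

\noindent(ii) Condition \eqref{mean} holds automatically for finite energy. It cannot be dropped: if $\partial_tf-\Delta f=1$ and $f(r,0)=0$, with the boundary condition given by \eqref{BC}, then $u=f(r,t)e_z$ and $p=-z$ solve \eqref{NS} with zero data. See \cite{Co} for conditions of this type in the whole space.

\noindent(iii) The mechanism behind Theorem \ref{unbdd} is planar. For bounded data in $\R^2$, Gallay \cite[Section 1]{Ga} notes that he knows of no solution which grows without bound. We do not determine the optimal growth rate in \eqref{growth}.
\end{rems}

We outline the proof of Theorem \ref{main}. Far from the axis, the terms which spoil the maximum principle for the vorticity carry a factor $1/r$. Given $T$, we switch off the nonlinearity in a large cylinder and adapt the planar argument of Sawada and Taniuchi \cite{ST}. This gives a bounded reference flow on $[0,T]$, which solves \eqref{NS} outside a cylinder. We then estimate the difference $w$ between $u$ and this flow, in the spirit of \cite{Ca}, \cite{Abe}, \cite{MS1}. The energy of $w$ is infinite. However, $w$ is driven only near a line, so its energy in a ball of radius $R$ should be of order $R\log R$ rather than $R^3$. As in Zelik's work \cite{Ze}, we choose $R$ large, depending on $T$, to make the energy flux negligible.

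The main difficulty is to control this flux, including the pressure generated by the wall, by energy norms alone. We localize $w$ by cutting off its stream function. This respects \eqref{BC} and eliminates the pressure, but leaves a term $\int(\partial_tw,Bw)\dd t$, where $B$ is an operator of order $-1$. We estimate it as an integral in the sense of Young \cite{Yo}, using the bound
\[
\Big|\int(w(t+h)-w(t),g(t))\dd t\Big|\lesssim \frac{(\log (1+R))^{1/2}}{R}\,h^{3/4}
\]
for suitably normalized fields $g$ which live at scale $R$ and need not satisfy \eqref{BC}. The resulting local energy inequality gives the global bound for large $R$. For $R=1$, it gives local existence, uniqueness and smoothness.

The paper is arranged as follows. Section 2 contains an estimate for solenoidal fields which replaces the pressure estimate. In Section 3 we prove the local energy inequality, and in Section 4 we develop the local theory. The reference flow is constructed in Section 5. Theorems \ref{main} and \ref{unbdd} are proved in Sections 6 and 7. Appendix A establishes the decay of the Helmholtz projection used in Section 2.

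\section{Solenoidal fields in uniformly local spaces}

In Sections 2--4 and Appendix A we let $\Pi=\{r>a\}$ with any $a\geq1$, and we multiply the boundary integral in $\A$ by $1/a$. This is the original problem after the scaling $u\mapsto a^{-1}u(x/a,t/a^2)$. Unless indicated otherwise, constants depend only on $\alpha$. We write $\|\cdot\|$ for the norm of $L^2(\Pi)$.

\subsection{Local norms and stream functions}

For $R\geq1$ and a time interval $I$, we set
\begin{gather*}
\|f\|_{(R)}=\sup_{x\in\overline\Pi}\|f\|_{L^2(\Pi\cap B_R(x))},\qquad
\|f\|_{(R,I)}=\sup_{x\in\overline\Pi}\|f\|_{L^2((\Pi\cap B_R(x))\times I)},\\
E_R(w,I)=\sup_{t\in I}\|w(t)\|_{(R)}+\|\nabla w\|_{(R,I)},\qquad \|g\|_X=\|g\|+R\|\nabla g\|.
\end{gather*}
Given a center $(r_0,z_0)$ with $r_0\geq a$, we put
\[
d=|(r-r_0,z-z_0)|,\quad \Omega(\rho)=\{x\in\Pi\mid d<\rho\},\quad m=1+\frac{r_0}{R},\quad \kappa=\frac1R\Big(a\log\Big(1+\frac Ra\Big)\Big)^{1/2}.
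\]
Note that $(2R)^{-1}\leq\kappa\leq1$. For $\lambda\geq1$, the ring $\Omega(\lambda R)$ is covered by $C\lambda^2(m+\lambda)$ balls of radius $R$. Conversely, $\Omega(R)$ contains at least $m/C$ disjoint rotated copies of $\Pi\cap B_R(x)$ if $d(x)=0$. Hence
\begin{equation}\label{cover}
\|f\|^2_{L^2(\Omega(\lambda R))}\leq C\lambda^2(m+\lambda)\|f\|_{(R)}^2,\qquad
\|f\|_{(R)}^2\leq C\sup_{(r_0,z_0)}m^{-1}\|f\|^2_{L^2(\Omega(R))},
\end{equation}
the second inequality for axisymmetric $|f|$. The same holds after integration in time. For axisymmetric $|f|$, it follows that $\|f\|_{(1)}^2$ is comparable to $\sup_Q\iint_Q|f|^2\dd r\dd z$, where $Q$ runs over the unit squares in the half-plane $r>a$.

\begin{prop}\label{lady}
Let $f,g$ be axisymmetric and $|I|\leq1$. Then
\begin{equation}\label{prod}
\|f\otimes g\|_{(R,I)}\leq CE_R(f,I)E_R(g,I),\qquad \|f\|_{L^4}^4\leq C\|f\|^2\|f\|_{H^1}^2.
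\end{equation}
If $f$ vanishes outside $\Omega(2)$, the last constant can be replaced by $C/(1+r_0)$.
\end{prop}

\begin{proof}
Apply Ladyzhenskaya's inequality to $|f|$ on each square $Q$ of a unit tiling of the half-plane, and multiply by the maximum of $r$ on $Q$. For any union $\Omega'$ of the corresponding rings, we get
\[
\|f\|^4_{L^4(\Omega')}\leq C\Big(\sup_Q\iint_Q|f|^2\dd r\dd z\Big)\|f\|^2_{H^1(\Omega')}.
\]
The supremum is bounded by $C\|f\|_{(R)}^2$, and by $C\|f\|^2/(1+r_0)$ if $f$ vanishes outside $\Omega(2)$. The assertions follow from \eqref{cover} and H\"older's inequality.
\end{proof}

The meridional part of an axisymmetric solenoidal field $w$ equals $\curl(\Psi_we_\theta)$, where
\[
\Psi_w(r,z)=\frac1r\int_a^rw^z(\rho,z)\rho\dd\rho.
\]
We have $|\nabla(\Psi_we_\theta)|\leq C(|w|+|\Psi_w|/r)$. By the inequalities of Hardy and Cauchy-Schwarz,
\begin{equation}\label{hardy}
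\int_a^b\Big(\frac{|\Psi_w|^2}{r^2}+\frac{|\Psi_w|^2}{(b-a)^2}\Big)r\dd r\leq 2\int_a^b|w^z|^2r\dd r,\qquad b>a.
\end{equation}
For a smooth axisymmetric function $\phi$, the truncation
\[
T_\phi w=\phi w+\Psi_w\nabla\phi\times e_\theta=\curl(\phi\Psi_we_\theta)+\phi w^\theta e_\theta
\]
is again solenoidal. We fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi=\chi_0(d/R)$ and $\eta^k=\chi_0(|x|/k)$.

\subsection{Fields which are not test fields}

The equations control increments of a solution against test fields only. The goal of this section is to extend that control to all meridional fields.

\begin{lem}\label{pair}
For a.e.\ $s$ in an interval $I$, let $\Xi(s)\in L^2_{\ul,\sigma}$ be axisymmetric with zero mean, let $G(s)\in L^2_\ul$, and assume that $(\Xi,\varphi)=(G,\nabla\varphi)$ for all test fields $\varphi$ vanishing near $\partial\Pi$. Let $g\in L^2(I;H^1(\Pi))$ be meridional and vanish outside $\Omega(2R)$. Then, for $0<\delta\leq1$,
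\begin{equation}\label{pairing}
\Big|\int_I(\Xi,g)\dd s\Big|\leq C\kappa m^{1/2}\big(\delta^{-1/2}\|G\|_{(R,I)}+\delta^{1/2}\|\Xi\|_{(R,I)}\big)\|g\|_{L^2(I;X)}.
\end{equation}
The corresponding estimate for time-independent fields also holds.
\end{lem}

The proof uses two propositions. Let $\p$ be the orthogonal projection onto $L^2_\sigma$. We take a smooth partition of unity $\{\eta_j\}_{j\geq0}$, depending only on $d$, such that $|\nabla\eta_j|\leq C(2^jR)^{-1}$, $\eta_j=0$ for $d\geq2^{j+3}R$, and, if $j\geq1$, $\eta_j=0$ for $d\leq2^{j+1}R$.

\begin{prop}\label{decay}
Let $g\in H^1(\Pi)$ be meridional and vanish outside $\Omega(2R)$. Then $v=\p g$ is meridional, and
\begin{equation}\label{dyadic}
\|\nabla(\eta_jv)\|\leq C(2^jR)^{-1}\gamma_j\|g\|_X,\qquad \sum_{j\geq0}(m+2^j)^{1/2}\gamma_j\leq Cm^{1/2},
\end{equation}
with numbers $\gamma_j>0$ depending only on $j$ and $m$. Moreover, the $L^2$-norms of $v$ and $\Psi_v/r$ on $\{k<|x|<2k\}$ are $O(k^{-3/2})$ as $k\to\infty$.
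\end{prop}

This is proved in Appendix A. The next statement is where the zero mean condition enters.

\begin{prop}\label{liou}
At almost every time, the field $\Xi$ of Lemma \ref{pair} satisfies $\|\Psi_\Xi\|_{L^2(\Pi\cap B_{2k}(0))}=o(k^{5/2})$ as $k\to\infty$.
\end{prop}

\begin{proof}
Extend $\Xi$ by zero. The fields $\Xi(k\,\cdot)$ are bounded in $L^2_\loc(\R^3)$, and any weak limit $\Xi^\infty$ is bounded, axisymmetric and divergence free. If $\varphi$ is smooth, axisymmetric, divergence free and compactly supported in $\{r>0\}$, then $k^{-3}(\Xi,\varphi(\cdot/k))=O(1/k)$ by the hypothesis. Hence $\Xi^\infty$ is curl free, and so harmonic, off the axis. A line is removable for bounded harmonic functions, so $\Xi^\infty$ is constant. It is parallel to $e_z$ by symmetry, and it vanishes because $\Xi$ has zero mean. By \eqref{hardy}, the fields $k^{-1}(\Psi_\Xi e_\theta)(k\,\cdot)$ are bounded in $H^1_\loc(\R^3)$ and tend weakly to zero. Rellich's theorem gives the assertion.
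\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
We fix a time and set $v=\p g$. Let $\phi=\chi_0(2(r-a)/\delta)$ and split $v=v_\delta+\varphi$, where $v_\delta=T_\phi v$. The field $v_\delta$ vanishes for $r\geq a+\delta$, and $\varphi$ vanishes near $\partial\Pi$.

We first estimate these fields. Let $S=\{a<r<a+1\}$ and $M(z)^2=\int_a^{a+1}(|v|^2+|\nabla v|^2)\dd r$. For $r<a+\delta$ we have $|v|\leq CM$ and $|\Psi_v|\leq C\delta M$. Therefore
\begin{equation}\label{layer}
\int_a^\infty|v_\delta|^2\dd r\leq C\delta M^2,\qquad\int_a^\infty|\nabla v_\delta|^2\dd r\leq C\delta^{-1}M^2.
\end{equation}
If the support of $\eta_j$ meets $S$, then $\eta_j$ vanishes for $r\geq b=a+2^{j+5}R$. A function with $f(b)=0$ satisfies $|f(r)|^2\leq\log(b/a)\int_a^b|f'|^2\rho\dd\rho$, and $a\log(b/a)\leq2^{j+5}R^2\kappa^2$. By \eqref{dyadic},
\[
\|\eta_jv\|_{H^1(S)}\leq C2^{j/2}R\kappa\|\nabla(\eta_jv)\|\leq C2^{-j/2}\kappa\gamma_j\|g\|_X.
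\]
Put $S_j=S\cap\{|z-z_0|\leq2^{j+3}R\}$. Using $v=\sum\eta_jv$ and \eqref{layer}, we obtain
\begin{equation}\label{sums}
\begin{aligned}
\int_\Pi\big(|\Xi||v_\delta|+|G||\nabla\varphi|\big)\dd x
\leq{}&C\kappa\|g\|_X\sum_j2^{-j/2}\gamma_j\big(\delta^{1/2}\|\Xi\|_{L^2(S_j)}+\delta^{-1/2}\|G\|_{L^2(S_j)}\big)\\
&+CR^{-1}\|g\|_X\sum_j2^{-j}\gamma_j\|G\|_{L^2(\Omega(2^{j+3}R))}.
\end{aligned}
\end{equation}
The set $S_j$ is covered by $C2^jm$ balls of radius $R$, and $\Omega(2^{j+3}R)$ by $C4^j(m+2^j)$ such balls. By \eqref{dyadic}, the right-hand side of \eqref{sums} is finite. Applying the Cauchy-Schwarz inequality in time to each term, we see that its integral over $I$ is bounded by the right-hand side of \eqref{pairing}.

It remains to prove that
\begin{equation}\label{repr}
(\Xi,g)=(\Xi,v_\delta)+(G,\nabla\varphi).
\end{equation}
Since $T_{\eta^k}\Xi\in L^2_\sigma$, Propositions \ref{decay} and \ref{liou} give, as $k\to\infty$,
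\[
(\Xi,g)=(T_{\eta^k}\Xi,g)=(T_{\eta^k}\Xi,v)=(\eta^k\Xi,v_\delta)+(\Xi,\eta^k\varphi)+o(1).
\]
The field $T_{\eta^k}\varphi=\eta^k\varphi+e^k$ is a test field vanishing near $\partial\Pi$. Since $\Psi_\varphi=(1-\phi)\Psi_v$, Proposition \ref{decay} shows that $\|\nabla e^k\|+\|\nabla\eta^k\otimes\varphi\|=O(k^{-5/2})$. Hence
\[
(\Xi,\eta^k\varphi)=(G,\nabla(\eta^k\varphi+e^k))-(\Psi_\Xi e_\theta,\curl e^k)=(G,\eta^k\nabla\varphi)+o(1).
\]
Now \eqref{repr} follows by dominated convergence.
\end{proof}

\section{A local energy inequality}

We say that $w$ is a \emph{Stokes solution with stress $F$} on $I$ if $\|F\|_{(1,I)}<\infty$ and $w$ meets the definition of a solution with $-u\otimes u$ replaced by $F$ in \eqref{weak}. Thus $\partial_tw-\Delta w+\nabla p=\D F$ in $\Pi$. By \eqref{prod}, a solution $u$ is a Stokes solution with stress $-u\otimes u$. In this section we prove the following.

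\begin{lem}\label{lei}
Let $w$ be a Stokes solution with stress $F$ on $I=[0,\tau]$, $\tau\leq1$. Set $E=E_R(w,I)$ and $A=E+\|F\|_{(R,I)}$. For every center $(r_0,z_0)$, $t\in I$ and $0<h\leq1$,
\begin{equation}\label{LEI}
\begin{aligned}
\frac12\|\chi w(t)\|^2+\int_0^t\big\{\|\chi\nabla w\|^2&+(\chi^2F,\nabla w)\big\}\dd s\\
&\leq\frac12\|\chi w(0)\|^2+Cm\kappa\big\{h^{1/4}A^2+h^{-1/4}(\tau+h)^{1/2}AE\big\}.
\end{aligned}
\end{equation}
\end{lem}

We shall combine \eqref{LEI} with the usual cancellation of the transport term. If $b$ is axisymmetric and solenoidal with $E_R(b,I)<\infty$, then
\begin{equation}\label{transport}
\Big|\int_0^t(\chi^2b\otimes w,\nabla w)\dd s\Big|=\frac12\Big|\int_0^t(|w|^2b,\nabla\chi^2)\dd s\Big|\leq CmR^{-1}\tau^{1/2}\|b\otimes w\|_{(R,I)}E.
\end{equation}

We define linear operators on axisymmetric solenoidal fields by
\[
Bw=\Big(\Psi_w-\frac cr\Big)\nabla\chi^2\times e_\theta,\qquad Nw=\chi^2w+Bw.
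\]
Here $c=0$ if $r_0\leq a+4R$. Otherwise, $c$ is the average of $r\Psi_w$ over the disc $\{d<2R\}$ of the $(r,z)$-plane.

\begin{prop}\label{opB}
The field $Bw$ is meridional, vanishes on $\partial\Pi$ and outside $\Omega(2R)$, and satisfies $\|Bw\|_X\leq C\|w\|_{L^2(\Omega(10R))}$. The field $Nw$ is solenoidal.
\end{prop}

\begin{proof}
Put $\tilde\Psi=\Psi_w-c/r$. The $L^2(\Omega(2R))$-norms of $\tilde\Psi/R$ and $\tilde\Psi/r$ are at most $C\|w\|_{L^2(\Omega(10R))}$. This follows from \eqref{hardy} if $r_0\leq a+4R$. Otherwise it follows from the Poincar\'e inequality on the disc, where $r$ is comparable to $r_0\geq4R$. The estimate for $Bw$ follows, since $|\nabla\chi|\leq C/R$ and $|\nabla^2\chi|\leq C(R^{-2}+(Rr)^{-1})$. Finally, $\curl(e_\theta/r)=0$, so that $Nw=\curl(\chi^2\tilde\Psi e_\theta)+\chi^2w^\theta e_\theta$.
\end{proof}

We fix $t\in I$, extend $w$ from $[0,t]$ to $\R$ by the constant values $w(0)$ and $w(t)$, and write $\Delta_hw(s)=w(s+h)-w(s)$. This increment vanishes for $s\notin[-h,t]$.

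\begin{prop}\label{incr}
For $0<h\leq1$ and $g$ as in Lemma \ref{pair},
\begin{equation}\label{increments}
\|\Delta_hw\|_{(R,\R)}\leq Ch^{1/2}A,\qquad\Big|\int_\R(\Delta_hw,g)\dd s\Big|\leq C\kappa m^{1/2}h^{3/4}A\|g\|_{L^2(\R;X)}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y=\|\Delta_hw\|_{(R,\R)}$, which is finite. Lemma \ref{pair} applies to $\Xi=\Delta_hw$ with $G(s)=-\int_{[s,s+h]\cap[0,t]}(\nabla w+F)\dd s'$, and $\|G\|_{(R,\R)}\leq hA$. Thus
\begin{equation}\label{aux}
\Big|\int_\R(\Delta_hw,g)\dd s\Big|\leq C\kappa m^{1/2}(\delta^{-1/2}hA+\delta^{1/2}Y)\|g\|_{L^2(\R;X)}.
\end{equation}
We write $\|\chi\Delta_hw\|^2=(\Delta_hw,N\Delta_hw)-(\Delta_hw,B\Delta_hw)$. For a.e.\ $s\in[0,t-h]$, $N\Delta_hw(s)$ is a test field. With $\Phi=\|w\|_{H^1(\Omega(10R))}+\|F\|_{L^2(\Omega(10R))}$, the equation and the trace inequality give
\[
|(\Delta_hw,N\Delta_hw)(s)|\leq C\big(\Phi(s)+\Phi(s+h)\big)\int_s^{s+h}\Phi\dd s'.
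\]
The integral of the right-hand side over $[0,t-h]$ is at most $CmhA^2$. The remaining $s\in[-h,t]$ form a set of measure at most $2h$, on which the left-hand side is at most $CmE^2$. We estimate the term with $B$ by \eqref{aux}, divide by $m$, and take the supremum over all centers. This gives
\[
Y^2\leq ChA^2+C(\delta^{-1/2}hA+\delta^{1/2}Y)Y.
\]
A small fixed $\delta$ yields the first estimate. The second is \eqref{aux} with $\delta=h^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lei}]
Mollification in time preserves \eqref{mean} and does not increase $E$ or $A$. Since $w$ is continuous in $L^2_\loc(\overline\Pi)$, we may assume that $w$ and $F$ are smooth in time. We have
\[
\frac12\frac{\mathrm d}{\mathrm ds}\|\chi w\|^2=-\A(w,Nw)-(F,\nabla Nw)-(\partial_sw,Bw).
\]
The boundary integral in $\A(w,Nw)$ is nonnegative, because $Bw=0$ on $\partial\Pi$. Moreover, $\|\nabla Nw-\chi^2\nabla w\|\leq CR^{-1}m^{1/2}E$. Hence the first two terms produce the integral on the left of \eqref{LEI}, up to an error $CmR^{-1}\tau^{1/2}AE$, which is admissible.

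To estimate the last term, we set
\[
J(h)=\frac1h\int_\R(\Delta_hw,Bw)\dd s,\qquad\text{so that}\quad\lim_{h\to0}J(h)=\int_0^t(\partial_sw,Bw)\dd s.
\]
By \eqref{increments} with $g=1_{[-h,t]}Bw$, we have $|J(h)|\leq Cm\kappa h^{-1/4}(\tau+h)^{1/2}AE$. Since $\Delta_{2h}w(s)=\Delta_hw(s)+\Delta_hw(s+h)$,
\[
J(h)-J(2h)=\frac1{2h}\int_\R\big(\Delta_hw(s+h),B\Delta_hw(s)\big)\dd s.
\]
The two estimates in \eqref{increments} bound this by $Cm\kappa h^{1/4}A^2$. Summing over the steps $h/2,h/4,\dots$, we obtain \eqref{LEI}.
\end{proof}

\section{Local existence, uniqueness and smoothness}

In this section we use Lemma \ref{lei} with $R=1$ to prove the following. All constants are independent of $a$.

\begin{lem}\label{local}
Solutions are uniquely determined by their initial data. For each $K>0$, there exists $\tau\in(0,1]$ such that every axisymmetric $u_0\in L^2_{\ul,\sigma}$ with $\|u_0\|_{(1)}\leq K$ has a solution on $[0,\tau]$, and
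\[
E_1(u,[0,\tau])\leq C\|u_0\|_{(1)},\qquad\|\partial_t^k\nabla^ju\|_{L^\infty(\Pi\times[\delta,\tau])}\leq C(K,\delta,j,k)\|u_0\|_{(1)}.
\]
\end{lem}

\subsection{The linearized equations}

As in \cite{AZ}, we apply Gronwall's inequality to each cut-off separately before taking the supremum.

\begin{prop}\label{lin}
Let $I=[0,T]$, $T\leq1$, and let $u_1,u_2$ be axisymmetric and solenoidal with $E_1(u_i,I)\leq K$. If $w$ is a Stokes solution with stress $G-u_1\otimes w-w\otimes u_2$, then
\[
E_1(w,I)\leq C(K)\big(\|w(0)\|_{(1)}+\|G\|_{(1,I)}\big).
\]
\end{prop}

\begin{proof}
We apply \eqref{LEI} on $[0,\tau]$ with $h=\tau$. Write $E=E_1(w,[0,\tau])$ and $\Gamma=\|G\|_{(1,I)}$. By \eqref{prod}, $A\leq C(K)E+\Gamma$. The term with $u_1$ is controlled by \eqref{transport}. For the other terms, Proposition \ref{lady} and Young's inequality give
\[
|(\chi^2G,\nabla w)|+\|\chi w\|_{L^4}\|u_2\|_{L^4(\Omega(2))}\|\chi\nabla w\|
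\leq\frac12\|\chi\nabla w\|^2+\|\chi G\|^2+\|w\|^2_{L^2(\Omega(2))}+q\|\chi w\|^2,
\]
where $q=Cm^{-1}\|u_2\|^4_{L^4(\Omega(2))}$ satisfies $\int_Iq\dd s\leq CK^4$. We apply Gronwall's inequality, divide by $m$, and use \eqref{cover}. The result is
\[
E^2\leq C(K)\big(\|w(0)\|_{(1)}^2+\Gamma^2+\tau^{1/4}E^2\big).
\]
The last term is absorbed for $\tau=\tau(K)$ small, and we iterate.
\end{proof}

\begin{prop}\label{smooth}
Let $u$ be a solution on $I=[0,T]$, $T\leq1$, with $E_1(u,I)\leq K$. Then
\[
\|\partial_t^k\nabla^ju\|_{L^\infty(\Pi\times[\delta,T])}\leq C(K,\delta,j,k)E_1(u,I),\qquad0<\delta<T.
\]
\end{prop}

\begin{proof}
Let $D^\beta$ be an iterated forward difference quotient in $t$ and $z$ with a small step $h$. We claim that
\begin{equation}\label{tang}
E_1(D^\beta u,[\delta,T-|\beta|h])\leq C(K,\delta,\beta)E_1(u,I).
\end{equation}
Let $|\beta|\geq1$, assume this for lower orders, and set $w=(t-\delta/2)D^\beta u$. At each time, $w$ has zero mean. For a difference in $t$ this is \eqref{mean}, and for a difference in $z$ it holds because $u(t)\in L^2_\ul$. By the discrete Leibniz rule, $w$ is as in Proposition \ref{lin} for $t\geq\delta/2$, with zero initial value, $u_2=u$, $u_1$ a translate of $u$, and $G=G_1+G_2$.

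Here $G_1$ consists of products of translated difference quotients of lower order, and is controlled by \eqref{prod}. The tensor $G_2$ has to satisfy $(D^\beta u,\varphi)=-(G_2,\nabla\varphi)$ for test fields $\varphi$. If $D^\beta=D_zD^{\beta'}$, we take $G_2=e_z\otimes\int_0^1D^{\beta'}u(z+\sigma h)\dd\sigma$. If $D^\beta=D_tD^{\beta'}$, we use the equation for $D^{\beta'}u$ on $[t,t+h]$ and rewrite the boundary integral by
\[
\int_{\partial\Pi}b\cdot\varphi\dd\mathcal H=-\int_\Pi\frac ar\,b(\theta,z)\cdot\partial_r\varphi\dd x.
\]
In both cases, the induction hypothesis and the trace inequality bound $G_2$ in the required norm. This proves \eqref{tang}.

Let $Z^n$ be the space of functions of $(r,z,t)$ all of whose derivatives in $z$ and $t$ are bounded in $H^n(r_0,r_0+1)$, uniformly for $r_0\geq a$, $z\in\R$ and $t\in[\delta,T]$. By \eqref{tang} with $\delta/2$ and the Sobolev inequality in $(z,t)$, the components of $u$ lie in $Z^1$. Suppose that they lie in $Z^n$, $n\geq1$. With $\omega=\partial_zu^r-\partial_ru^z\in Z^{n-1}$, we have, in the sense of distributions,
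\begin{align*}
\partial_ru^r&=-u^r/r-\partial_zu^z,\\
\partial_r^2u^\theta&=(\partial_t-\partial_z^2)u^\theta-\partial_r(u^\theta/r)+u^r\partial_ru^\theta+u^z\partial_zu^\theta+u^ru^\theta/r,\\
\partial_r^2\omega&=\partial_r(u^r\omega-\omega/r)+(\partial_t-\partial_z^2)\omega+\partial_z(u^z\omega)-\partial_z(u^\theta)^2/r.
\end{align*}
Since $Z^n\cdot Z^{n-1}\subset Z^{n-1}$, these equations give $u^r,u^\theta\in Z^{n+1}$ and $\omega\in Z^n$. Hence also $u^z\in Z^{n+1}$. At each step, the bounds are $E_1(u,I)$ times a constant depending on $K$. The assertion follows by induction.
\end{proof}

\subsection{Approximation by solutions of finite energy}

Proposition \ref{lin}, applied to the difference of two solutions, gives uniqueness and Lipschitz dependence. We next show that bounded sequences of solutions have limits in the same class.

\begin{prop}\label{comp}
Let $u_n$ be solutions on $[0,T]$ such that $E_1(u_n,[0,T])$ is bounded and $u_n(0)\to u_0$ in $L^2_\loc(\overline\Pi)$. Then $u_n$ converges, locally uniformly in $\overline\Pi\times(0,T]$, to a solution with initial value $u_0$.
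\end{prop}

\begin{proof}
By Proposition \ref{smooth}, a subsequence converges locally with all derivatives for $t>0$. The limit $u$ satisfies \eqref{class}, and \eqref{weak} for $s,t>0$. We apply Lemma \ref{pair} to $\Xi=u_n(t)-u_n(0)$ and $G=\int_0^t(u_n\otimes u_n-\nabla u_n)\dd s$, for which $\|G\|_{(1)}\leq Ct^{1/2}$. Here constants may depend on $T$, $a$ and the assumed bound, but not on $n$.

With $R=1$ and $\delta=t^{1/2}\leq1$, we get $|(\Xi,g)|\leq C_gt^{1/4}$ for meridional $g\in C_c^\infty(\Pi)$. The same holds for axisymmetric fields $g^\theta e_\theta\in C_c^\infty(\Pi)$, which are test fields. Hence $u(t)\to u_0$ weakly in $L^2_\loc$ as $t\to0$. By \eqref{LEI} with $h=\tau=t$ and \eqref{transport}, we also have $\|\chi u(t)\|^2\leq\|\chi u_0\|^2+Cmt^{1/4}$. The convergence is therefore strong.

Next take $R=k$, $\delta=1$, the center $(a,0)$ and $g=k^{-3}\eta(x/k)e_z$, with radial $\eta\in C_c^\infty(B_1(0))$. Since $\|g\|_X\leq C_\eta k^{-3/2}$ and $\|\Xi\|_{(k)}+\|G\|_{(k)}\leq Ck^{3/2}$, we obtain $|(\Xi,g)|\leq C_\eta\kappa$. This bound passes to $u(t)-u_0$, and $\kappa\to0$ as $k\to\infty$. Letting $\eta$ tend to $1_{B_1(0)}$ in $L^2$ gives \eqref{mean}. Thus $u$ is a solution, and by uniqueness the whole sequence converges.
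\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let first $u_0\in L^2_\sigma$. The second inequality in \eqref{prod} is the one on which the two-dimensional theory rests. The Galerkin method in the axisymmetric class therefore gives a global solution $u\in C([0,\infty);L^2)\cap L^2_\loc([0,\infty);H^1)$ satisfying the energy equality; see \cite{La69} and \cite[Chapter III, \S3]{Te}. For this solution, $E=E_1(u,[0,\tau])$ is continuous in $\tau$ and tends to $\|u_0\|_{(1)}$ as $\tau\to0$. By \eqref{LEI} with $h=\tau$, \eqref{transport} and \eqref{prod},
\[
E^2\leq C\|u_0\|_{(1)}^2+C\tau^{1/4}(E+E^2)^2.
\]
By continuity, $E\leq C\|u_0\|_{(1)}$ for $\tau\leq c(1+K)^{-8}$.

For general $u_0$, the definition of the stream function gives $\|\Psi_{u_0}(r,\cdot)\|_{L^2(z_0,z_0+1)}\leq Cr\|u_0\|_{(1)}$. Hence $T_{\eta^n}u_0\in L^2_\sigma$ satisfies $\|T_{\eta^n}u_0\|_{(1)}\leq C\|u_0\|_{(1)}$, and it converges to $u_0$ locally. Propositions \ref{comp} and \ref{smooth} complete the proof.
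\end{proof}

\section{A reference flow}

From now on $a=1$. We construct, on any given time interval, a bounded field which solves \eqref{NS} far from the axis.

\begin{lem}\label{ref}
Let $T\geq1$. Let $b$ be an axisymmetric solenoidal field with bounded derivatives of all orders and $\|b\|_{C^3}\leq M$, where $M\geq1$. There exist a number $K$ with $M\leq K\leq e^{C(M)T}$, a function $P$, and an axisymmetric solenoidal field $\tilde U$ on $\overline\Pi\times[0,T]$ with the following properties. The field $\tilde U$ has bounded derivatives, vanishes for $r\leq2$ and satisfies \eqref{mean}. Moreover, $\tilde U(0)=b$ for $r\geq3$, and
\[
|\tilde U|\leq K,\qquad f:=\partial_t\tilde U-\Delta\tilde U+\tilde U\cdot\nabla\tilde U+\nabla P\quad\text{satisfies}\quad|f|\leq K1_{\{r\leq K\}}.
\]
\end{lem}

Let $\zeta=1-\chi_0(r-1)$ and $U_0=T_\zeta b$, extended by zero to $\R^3$. Then $\|U_0\|_{C^3}\leq M_1:=CM$. For $L\geq3$, we set $\vartheta=1-\chi_0(r/L)$ and consider the equation
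\begin{equation}\label{mild}
U(t)=e^{t\Delta}U_0-\int_0^te^{(t-s)\Delta}\p_0\D(\vartheta U\otimes U)\dd s\qquad\text{in }\R^3,
\end{equation}
where $\p_0$ is the Helmholtz projection of $\R^3$. The operator $e^{t\Delta}\p_0\D$ is a convolution whose kernel has integral zero and $L^1$-norm $Ct^{-1/2}$; see \cite{GIM}. The usual contraction argument gives a unique smooth, axisymmetric, divergence free local solution, which continues as long as it is bounded. If $|U|\leq H$ on a time interval $[0,T']$ and $H\geq M_1$, the same argument on intervals of length $cH^{-2}$ gives
\begin{equation}\label{der}
|\nabla^jU|\leq CH^{j+1},\qquad j\leq3,
\end{equation}
uniformly in $L$.

\begin{prop}\label{far}
There exist $H,L\leq e^{C(M)T}$ such that $U$ exists on $[0,T]$ and $|U|\leq H$.
\end{prop}

\begin{proof}
Suppose that $|U|\leq H$ on $[0,T']$, $T'\leq T$. Let $\omega=e_\theta\cdot\curl U$ and $\mathcal L=\partial_t+\vartheta U\cdot\nabla-\Delta+r^{-2}$. Then
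\begin{align*}
\mathcal LU^\theta&=-(\vartheta/r+\partial_r\vartheta)U^rU^\theta,\\
\mathcal L\omega&=\frac\vartheta r\big(U^r\omega+\partial_z(U^\theta)^2\big)-e_\theta\cdot\big\{\nabla\vartheta\times(U\cdot\nabla U)+\curl((U\cdot\nabla\vartheta)U)\big\}.
\end{align*}
By \eqref{der}, both right-hand sides are bounded by $CH^3/L$. We choose $L=3H^3T$. The bounded functions $U^\theta$ and $\omega$ vanish on the axis, so the maximum principle gives $|U^\theta|+|\omega|\leq CM_1$.

We now split frequencies as in \cite{ST}. The meridional part $V$ of $U$ satisfies $-\Delta V=\curl(\omega e_\theta)$. Hence $|V-e^{\lambda\Delta}V|\leq C\lambda^{1/2}M_1$ for all $\lambda>0$. On the other hand, $e^{\lambda\Delta}V$ is the meridional part of $e^{\lambda\Delta}U$, and \eqref{mild} yields
\[
|e^{\lambda\Delta}U(t)|\leq M_1+C\lambda^{-1/2}\int_0^t\|U\|_{L^\infty}^2\dd s.
\]
Optimizing in $\lambda$, we obtain
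\[
\|U(t)\|_{L^\infty}^2\leq C_1M_1^2+C_1M_1\int_0^t\|U\|_{L^\infty}^2\dd s
\]
with an absolute constant $C_1\geq1$. Thus $|U|\leq H/2$ if we take $H^2=4C_1M_1^2e^{C_1M_1T}$. The assertion follows by continuity in time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ref}]
The identity $\p_0\D F=e^\Delta\p_0\D F-\int_0^1e^{s\Delta}\p_0\D\Delta F\dd s$ shows that $|\p_0\D F|\leq C\|F\|_{C^2}$. Hence
\[
\partial_tU-\Delta U+\D(\vartheta U\otimes U)+\nabla P=0,\qquad|\partial_tU|+|\nabla P|\leq CH^4.
\]
We set $\tilde U=\zeta U+\zeta'\Psi e_z$, where $\Psi=r^{-1}\int_0^rU^z\rho\dd\rho$. This field is solenoidal, vanishes for $r\leq2$, and equals $U$ for $r\geq3$. Thus $f=0$ for $r\geq2L$, and $|f|\leq CH^4$ everywhere. By \eqref{mild}, $U(t)-U_0$ is built from convolutions of bounded functions with integrable kernels of integral zero, so it has zero mean. The same is true of $\tilde U(t)-\tilde U(0)$. We take $K=C(H^4+L)$.
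\end{proof}

\section{Global bounds on $L^2_{\mathrm{ul}}$}

We now apply the local energy inequality at a large scale.

\begin{lem}\label{glob}
Let $T\geq1$ and $T'\leq T$. Let $u$ be a solution on $[0,T']$ with bounded derivatives of all orders and $\|u(0)\|_{C^3}\leq M$. Then $\|u(t)\|_{(1)}\leq\exp(e^{C(M)T})$ on $[0,T']$.
\end{lem}

\begin{proof}
We take $\tilde U$, $f$ and $K$ from Lemma \ref{ref} with $b=u(0)$. Then $w=u-\tilde U$ is a Stokes solution with stress
\[
F=F_0-w\otimes w-\tilde U\otimes w-w\otimes\tilde U,\qquad F_0=-e_r\otimes\frac1r\int_1^rf(\rho,\theta,z,t)\rho\dd\rho.
\]
Indeed, $\D F_0=-f$, and $F_0=0$ on $\partial\Pi$. Put $\Lambda=(R\log(1+R))^{1/2}$, so that $\kappa=R^{-3/2}\Lambda$. Since $|F_0|\leq K^3/r$ and $|w(0)|\leq2K1_{\{r\leq3\}}$, we have
\begin{equation}\label{source}
\|w(0)\|_{(R)}+\sup_t\|F_0(t)\|_{(R)}\leq CK^3\Lambda.
\end{equation}

Consider an interval $I=[s,s+\tau]\subset[0,T']$ with $\tau\leq\tau_1=cK^{-2}$, and let $E=E_R(w,I)$. By \eqref{prod}, the quantity $A$ of Lemma \ref{lei} is at most $CA'$, where $A'=E+E^2+K^3\Lambda$. We apply \eqref{LEI} with $h=1/R$ and use \eqref{transport} for $w\otimes w$. The other terms of $F$ are estimated by the Cauchy-Schwarz inequality. Dividing by $m$ and using \eqref{cover}, we get
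\[
E^2\leq C\|w(s)\|_{(R)}^2+CK\tau^{1/2}E^2+CK^3\Lambda E+C\kappa\big(R^{-1/4}A'^2+R^{1/4}A'E\big).
\]
We fix $c$ so small that the second term on the right is absorbed. Suppose that $E\leq N\Lambda$ for some number $N\geq K^3$. Then $A'\leq CN^2\Lambda^2$, and the last term is at most
\[
CN^4R^{-1/4}(\log(1+R))^{3/2}\Lambda^2.
\]
This is less than $\Lambda^2$ if $R=C_2N^{20}$ with $C_2$ large. For this $R$, we have shown that
\begin{equation}\label{step}
E\leq N\Lambda\quad\Longrightarrow\quad E\leq C_3\big(\|w(s)\|_{(R)}+K^3\Lambda\big).
\end{equation}
The constant $C_3\geq1$ does not depend on $N$, and we may take it larger than the constant in \eqref{source}.

Let $n=\lceil T/\tau_1\rceil$ and $N=2(2C_3)^nC_3K^3$. Since $w$ has bounded derivatives, $E$ is continuous in $\tau$ and tends to $\|w(s)\|_{(R)}$ as $\tau\to0$. By \eqref{step}, continuity and induction on $j$,
\[
E_R\big(w,[(j-1)\tau_1,j\tau_1]\cap[0,T']\big)\leq(2C_3)^jC_3K^3\Lambda\leq N\Lambda/2
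\]
for all $j\leq n$ such that the interval is not empty. Thus $\|u(t)\|_{(1)}\leq N\Lambda+CK$. Since $K$ and $n$ are at most $e^{C(M)T}$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{local}, there is a unique solution on a maximal interval $[0,T^*)$. For some $\tau>0$, its $C^3$-norm at time $\tau$ is at most $M$, where $\tau$ and $M$ depend only on $\alpha$ and a bound for $\|u_0\|_{(1)}$. By Proposition \ref{smooth}, Lemma \ref{glob} applies from time $\tau$ on, and gives \eqref{growth} for $t<T^*$. The existence time in Lemma \ref{local} depends only on a bound for the $L^2_\ul$-norm, so $T^*=\infty$. By the same lemma, $E_1(u,[0,T])$ is bounded in terms of $T$, $\alpha$ and a bound for $\|u_0\|_{(1)}$. Propositions \ref{lin} and \ref{smooth} now give Lipschitz dependence and the bounds on derivatives. The pressure and the condition \eqref{BC} are recovered from \eqref{weak} by de Rham's theorem and integration by parts.

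Finally, let $u_0\in L^p_\ul$ and $0<\ell\leq1$. The field $u^\ell=\ell u(\ell x,\ell^2t)$ is a solution for the radius $a=1/\ell$. With $Q$ running over squares of side $\ell$ in the half-plane $r>1$, H\"older's inequality gives
\[
\|u^\ell(0)\|_{(1)}^2\leq C\sup_Q\iint_Q|u_0|^2\dd r\dd z\leq C\ell^{2-4/p}\|u_0\|_{L^p_\ul}^2.
\]
By Lemma \ref{local}, $\|u^\ell(\tau)\|_{L^\infty}\leq C\ell^{1-2/p}$, with $\tau$ and $C$ independent of $\ell$. This means that $\|u(t)\|_{L^\infty}\leq Ct^{-1/p}$ for $t=\ell^2\tau\in(0,\tau]$. The proof is finished.
\end{proof}

\begin{rems}\label{final}
(i) (Finite energy) If $u_0\in L^2_\sigma$, then $u$ is the Galerkin solution of Section 4. It satisfies the energy equality, so $\|u(t)\|_{(1)}\leq\|u_0\|$, and Lemma \ref{local} shows that $u$ is bounded in $\Pi\times[\delta,\infty)$. If moreover $\alpha=0$ and $u_0\in L^3$, then $u$ agrees with the local mild solution of \cite[Lemma 2.1]{AS}. Hence $u$ is bounded and continuous from $[0,\infty)$ to $L^3\cap L^2$. This is \cite[Theorem 1.1]{AS} without the assumption on $ru_0^\theta$.

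\noindent(ii) (Thin cylinders) By scaling, Theorem \ref{main} holds outside a cylinder of any radius. The bounds are not uniform as the radius tends to zero, and we make no claim about the regularity problem in $\R^3$.
\end{rems}

\section{Unbounded solutions}

We first construct planar Euler flows whose maximal speed increases by an arbitrarily large factor. Exact solutions obtained by inserting compactly supported radial vortices into another flow appear in \cite{CF}. Here we nest such vortices like epicycles. Their velocities cancel at first and add up later.

\begin{lem}\label{euler}
For every integer $N\geq1$, there exists a smooth solution $V(y,t)$ of the Euler equations in $\R^2\times\R$, supported in $\{|y|\leq3\}$, such that $\max|V(\cdot,0)|\leq5$ and $\max|V(\cdot,\pi)|\geq N$.
\end{lem}

\begin{proof}
We identify $\R^2$ with $\mathbb C$. The steady flow $W(y)=i\chi_0((|y|-1)_+)y$ equals $iy$ for $|y|\leq2$ and vanishes for $|y|\geq3$. We set $\phi_{-1}=0$, $\phi_j=1+5+\dots+5^j$, and
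\[
c_0=0,\qquad c_{j+1}(t)=c_j(t)+(-5)^{-j}e^{i\phi_jt},\qquad V_j(y,t)=\sum_{l=0}^jW\big(5^l(y-c_l(t))\big).
\]
We claim that $V_j$ solves the Euler equations and equals $\dot c_j+i\phi_j(y-c_j)$ in the disc $D_j=\{|y-c_j|<2\cdot5^{-j}\}$. This is clear for $j=0$. If it holds for $j$, then also $V_j=\dot c_{j+1}+i\phi_j(y-c_{j+1})$ in $D_j$. The new term $W'=V_{j+1}-V_j$ is supported in $D_j$, where $\curl V_j$ is constant. Its vorticity is radial about $c_{j+1}$. Hence
\[
W'\cdot\nabla\curl V_j=0,\qquad\big(\partial_t+(V_j+W')\cdot\nabla\big)\curl W'=0.
\]
Thus $V_{j+1}$ satisfies the vorticity equation, and it has the stated form in $D_{j+1}$.

We have $\dot c_j=i\sum_{l<j}(-1)^l5^{-l}\phi_le^{i\phi_lt}$, and the numbers $5^{-l}\phi_l$ increase from $1$ to $5/4$. So $|\dot c_j(0)|\leq5/4$. Given $y$ with $|y|\leq3$, let $j\leq N$ be the largest index such that $|y-c_j(0)|\leq3\cdot5^{-j}$. Then
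\[
|V_N(y,0)|\leq|\dot c_j(0)|+3\cdot5^{-j}\phi_{j-1}+3\leq5.
\]
Since $\phi_l\equiv l+1\pmod2$, all terms of $\dot c_N(\pi)$ point in the same direction. Hence $|V_N(c_N(\pi),\pi)|=|\dot c_N(\pi)|\geq N$, and we take $V=V_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbdd}]
Fix an integer $n\geq1$. By Lemma \ref{euler} and the scaling $V\mapsto\sigma V(y,\sigma t)$, there are a planar Euler flow $V=(V^1,V^2)$ and a time $s_n>0$ such that $|V(\cdot,0)|\leq\varepsilon/(2n)$ and $\max|V(\cdot,s_n)|\geq2n$. Both $V$ and its pressure may be taken to be supported in $\{|y|\leq3\}$. For large $\lambda$, we set
\[
U_{n,\lambda}=\frac{\lambda^2}r\,(V^1e_r+V^2e_z)\Big(\frac{r-\lambda^2}\lambda,\frac z\lambda,\frac t\lambda\Big).
\]
This field is solenoidal and is supported in a ring of volume $O(\lambda^4)$, on which $\lambda^2/r=1+O(1/\lambda)$. For $0\leq t\leq s_n\lambda$, we have $|\nabla U_{n,\lambda}|\leq C_n/\lambda$. With the rescaled planar pressure, $U_{n,\lambda}$ solves \eqref{NS} up to an error which is supported in the ring and bounded by $C_n\lambda^{-2}$. The $L^2$-norm of this error is thus at most $C_n$.

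Let $b\in L^2_\sigma$ be axisymmetric, and let $u$ be the solution with data $b+U_{n,\lambda}(0)$. The energy estimate for $u-U_{n,\lambda}$ and Gronwall's inequality give
\[
\|(u-U_{n,\lambda})(s_n\lambda)\|\leq C_n(\|b\|+\lambda).
\]
At that time, $|U_{n,\lambda}|\geq3n/2$ on a ring whose cross-section is a disc of radius comparable to $\lambda$. Its volume is comparable to $\lambda^4$. So for large $\lambda$, the average of $|u|^2$ over this ring exceeds $n^2$. Consequently there is a unit ball $B^n$ such that
\begin{equation}\label{big}
\|u(t_n)\|_{L^2(B^n)}>c_0n,\qquad t_n=s_n\lambda,
\end{equation}
with an absolute constant $c_0>0$.

We define $b_0=0$ and $b_n=b_{n-1}+U_{n,\lambda_n}(0)$ inductively. We take $\lambda_n$ so large that the new term has support disjoint from that of $b_{n-1}$, that $t_n\geq n$, and that \eqref{big} holds with $b=b_{n-1}$. As $\lambda\to\infty$, the fields $b_{n-1}+U_{n,\lambda}(0)$ are bounded by $\varepsilon$ and converge locally to $b_{n-1}$. By Theorem \ref{main} and Proposition \ref{comp}, we can also arrange that the solution with data $b_n$ still satisfies the strict inequalities \eqref{big} for the indices $1,\dots,n-1$.

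The limit $u_0=\lim b_n$ is smooth, is bounded by $\varepsilon$, and tends to zero at infinity. By Proposition \ref{comp} again, its solution satisfies $\|u(t_n)\|_{L^2(B^n)}\geq c_0n$ for all $n$.
\end{proof}

\appendix

\section{Decay of the Helmholtz projection}

\begin{proof}[Proof of Proposition \ref{decay}]
We may assume that $z_0=0$. The projection commutes with rotations about the axis and with reflections in planes containing it, so $v$ is meridional. We write $\Psi=\Psi_v$. By \eqref{hardy}, $\|\Psi/r\|\leq C\|v\|\leq C\|g\|$. Since $\curl v=\curl g$, we have
\[
-(\Delta-r^{-2})\Psi=e_\theta\cdot\curl g\quad\text{in }\Pi,\qquad\Psi=0\quad\text{on }\partial\Pi.
\]
Hence $v\in H^1_\loc(\overline\Pi)$. If $f\in H^1$ is meridional with bounded support and $f^r=0$ on $\partial\Pi$, integration by parts in $(r,z)$ gives $\|\nabla f\|^2=\|\D f\|^2+\|\curl f\|^2$. Applied to $f=\eta_jv$, this yields
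\[
\|\nabla(\eta_0v)\|\leq CR^{-1}\|g\|_X,\qquad\|\nabla(\eta_jv)\|\leq C(2^jR)^{-1}\|v\|_{L^2(A_j)}\quad(j\geq1),
\]
where $A_j=\Pi\cap\{2^{j+1}R\leq d\leq2^{j+3}R\}$. We shall show that $\|v\|_{L^2(A_j)}\leq C\gamma_j\|g\|$, where
\[
\gamma_j=2^{-\epsilon j}\quad\text{if }2^j\leq m,\qquad\gamma_j=(2^{-j}m)^{3/2}\quad\text{if }2^j>m,
\]
and $\epsilon>0$ is an absolute constant. These numbers satisfy the second inequality in \eqref{dyadic}. We use repeatedly that $(v,\tilde v)=0$ if $\tilde v\in L^2_\sigma$ vanishes in $\Omega(2R)$.

\medskip
\noindent\textit{Case 1. $2^j\leq m$.} We use the hole-filling argument \cite{Wi}. Let $e(\rho)=\|v\|^2_{L^2(\Pi\setminus\Omega(\rho))}$ and $2R\leq\rho\leq r_0/8$. Then $r$ is comparable to $r_0$ on $\Omega(4\rho)$. With $\eta=1-\chi_0(d/\rho)$, we take
\[
\tilde v=\eta v+(\Psi-c/r)\nabla\eta\times e_\theta.
\]
If $r_0-a>2\rho$, we let $c$ be the average of $r\Psi$ over the planar annulus $\{\rho<d<2\rho\}$. Otherwise we let $c=0$; in this case the zero extension of $r\Psi$ vanishes on a fixed proportion of the annulus $\{\rho<d<4\rho\}$. In both cases $\tilde v\in L^2_\sigma$, and the Poincar\'e inequality gives
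\[
e(4\rho)\leq(\eta v,v)\leq C\big(e(\rho)-e(4\rho)\big).
\]
Thus $e(4\rho)\leq\frac C{C+1}e(\rho)$. Starting from $\rho=2R$, we can iterate at least $j/2-C$ times before $4\rho$ exceeds $\min\{2^{j+1}R,r_0/2\}$. Hence $e(2^{j+1}R)\leq C2^{-2\epsilon j}\|g\|^2$.

\medskip
\noindent\textit{Case 2. $2^j>m$.} Let $\rho_0=r_0+2R\leq2mR$. We regard $f=\Psi/r$ as a function of $\xi=(\xi',z)\in\R^4\times\R$ with $|\xi'|=r$. It is harmonic in $\{r>a,\ |\xi|>\rho_0\}$ and vanishes for $r=a$. The zero extension of $|f|$ is therefore subharmonic in $\{|\xi|>\rho_0\}$. Since $\int_{\R^5}f^2r^{-2}\dd\xi=C\|\Psi/r\|^2$, the mean value inequality gives $|f|\leq C|\xi|^{-3/2}\|g\|$ for $|\xi|\geq2\rho_0$. Comparison with the harmonic function $|\xi|^{-3}$ improves this to
\[
|\Psi|/r\leq C\rho_0^{3/2}|x|^{-3}\|g\|,\qquad|x|\geq2\rho_0.
\]
For a radial cut-off $\eta$ supported in $\{|x|\geq2\rho_0\}$, the choice $\tilde v=T_{\eta^2}v$ gives $\|\eta v\|\leq2\|\Psi\nabla\eta\|$. It follows that
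\[
\|v\|_{L^2(\Pi\cap\{k<|x|<16k\})}\leq C(\rho_0/k)^{3/2}\|g\|,\qquad k\geq4\rho_0.
\]
If $2^j\geq8m$, we take $k=2^jR$ and obtain the required bound on $A_j$. If $m<2^j<8m$, the bound $\|v\|\leq\|g\|$ suffices. The last two displays also prove the final assertion of the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, Global well-posedness of the two-dimensional exterior Navier-Stokes equations for non-decaying data, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 69--104.

\bibitem{AS} K. Abe and G. Seregin, Axisymmetric flows in the exterior of a cylinder, arXiv:1708.00694.

\bibitem{AZ} P. Anthony and S. Zelik, Infinite-energy solutions for the Navier-Stokes equations in a strip revisited, arXiv:1311.3128.

\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

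\bibitem{Co} D. Cobb, Bounded solutions in incompressible hydrodynamics, \emph{J. Funct. Anal.} 286 (2024).

\bibitem{CF} N. Crouseilles and E. Faou, Quasi-periodic solutions of the 2D Euler equation, \emph{Asymptot. Anal.} 81 (2013), 31--34.

\bibitem{Ga} T. Gallay, Infinite energy solutions of the two-dimensional Navier-Stokes equations, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017), 979--1027.

\bibitem{GIM} Y. Giga, K. Inui and S. Matsui, On the Cauchy problem for the Navier-Stokes equations with nondecaying initial data, \emph{Quad. Mat.} 4 (1999), 27--68.

\bibitem{GMS} Y. Giga, S. Matsui and O. Sawada, Global existence of two-dimensional Navier-Stokes flow with nondecaying initial velocity, \emph{J. Math. Fluid Mech.} 3 (2001), 302--315.

\bibitem{GWX} Z. Guo, Y. Wang and C. Xie, Global strong solutions to the inhomogeneous incompressible Navier-Stokes system in the exterior of a cylinder, arXiv:2004.00236.

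\bibitem{La68} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry, \emph{Zap. Nauchn. Sem. LOMI} 7 (1968), 155--177.

\bibitem{La69} O. A. Ladyzhenskaya, \emph{The Mathematical Theory of Viscous Incompressible Flow}, 2nd ed., Gordon and Breach, 1969.

\bibitem{LZ} J. Liu and Y. Zhao, On the inviscid limit for incompressible axisymmetric flow in the exterior of a cylinder, arXiv:2612.08532.

\bibitem{MS1} P. Maremonti and S. Shimizu, Global existence of solutions to 2-D Navier-Stokes flow with non-decaying initial data in exterior domains, \emph{J. Math. Fluid Mech.} 20 (2018), 899--927.

\bibitem{MS2} P. Maremonti and S. Shimizu, Global existence of solutions to 2-D Navier-Stokes flow with non-decaying initial data in half-plane, arXiv:1801.08411.

\bibitem{ST} O. Sawada and Y. Taniuchi, A remark on $L^\infty$ solutions to the 2-D Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 9 (2007), 533--542.

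\bibitem{Te} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.

\bibitem{UI} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, \emph{J. Appl. Math. Mech.} 32 (1968), 52--61.

\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.

\bibitem{Yo} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{Ze} S. Zelik, Infinite energy solutions for damped Navier-Stokes equations in $\R^2$, arXiv:1203.5733.

\end{thebibliography}

\end{document}
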